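\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[An intersection of two polynomial ideals]
{The subgroup $F\cap(1+\mathfrak{rfs})$ and an intersection
of two polynomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ and $S$ be normal subgroups of a free group $F$. Mikhailov and Passi
showed that $F\cap(1+\mathfrak{rfs})$ exceeds a certain product of commutator
subgroups by a value of the derived functor $L_1\SP^2$. We give a short proof,
in which one explicit map identifies the quotient with the quadratic part of
$(I\cap J)/IJ$ for two ideals $I,J$ of a polynomial ring.
\end{abstract}
\maketitle

\noindent Key words and phrases: free group ring, symmetric algebra,
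Dold--Puppe derived functor.

\smallskip
\noindent MSC2020: 20C07, 20E05, 18G10.

\section{Introduction}

A normal subgroup $H$ of a free group $F$ gives rise to the ideal
$\mathfrak h=\ker(\ZZ[F]\to\ZZ[F/H])$, and it is a classical problem to
describe the elements of $F$ that are congruent to $1$ modulo a product of such
ideals \cite{NG}. For normal subgroups $R$ and $S$, put
\[
D=F\cap(1+\mathfrak{rfs}),\qquad
K=[R'\cap S',\,R\cap S]\,(R'\cap S)'\,(R\cap S')',
\]
where a prime denotes the derived subgroup. C.~K.~Gupta \cite{CKG} asserted
that $D=K$. Mikhailov and Passi \cite{MP} found that this can fail. They
computed $D/K$ (Theorem~\ref{main} below) and gave generators for it
(Theorem~\ref{gens}). Their proof compares three Koszul complexes by means of
two diagrams and the Snake Lemma, and recognizes the derived functor through a
theorem of K\"ock \cite{Kock}. We know of no other proof; related subgroups are
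treated in \cite{HMP,MP2,MP3}.

We keep the reduction to abelian groups made in \cite{MP} and replace the rest.
The reduction shows that an element of $D$ is essentially a quadratic
polynomial written in two ways, once as a member of an ideal $I$ and once as a
member of an ideal $J$. Forgetting the two expressions and keeping the
polynomial identifies $D/K$ with the quadratic part of $(I\cap J)/IJ$. The
theorem is then the textbook formula
$\operatorname{Tor}_1^P(P/I,P/J)=(I\cap J)/IJ$. No Koszul complex, diagram
chase or structure theorem for $L_1\SP^2$ is needed, and the generators are
found by comparing coefficients.

\section{The subgroup $F\cap(1+\mathfrak{rfs})$}

Write $N=R\cap S$ and $[x,y]=x^{-1}y^{-1}xy$. Unmarked tensor products are over
$\ZZ$. We use two standard facts on free group rings (see \cite{Gr}): if
$\{s_j\}$ is a basis of $S$, then $\{s_j-1\}$ is a basis of the left
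$\ZZ[F]$-module $\mathfrak s$; and $r\mapsto r-1$ induces an isomorphism
$R/R'\cong\mathfrak r/\mathfrak{rf}$. By the first,
$\mathfrak{as}=\bigoplus_j\mathfrak a(s_j-1)$ for every ideal $\mathfrak a$.
Taking $\mathfrak a=\mathfrak r$ and $\mathfrak a=\mathfrak{rf}$ and using the
second, we get
\begin{equation}\label{tensor}
\mathfrak{rs}/\mathfrak{rfs}\cong R/R'\otimes S/S',\qquad
(r-1)(s-1)\mapsto r\otimes s.
\end{equation}
Left multiplication by $R$ is trivial on this quotient, and
\[
[x,y]-1=x^{-1}y^{-1}\bigl((x-1)(y-1)-(y-1)(x-1)\bigr).
\]
Hence $w\mapsto w-1+\mathfrak{rfs}$ defines a homomorphism
\begin{equation}\label{phi}
\varphi\colon N'\to R/R'\otimes S/S',\qquad
\varphi[x,y]=x\otimes y-y\otimes x\quad(x,y\in N).
\end{equation}

Its kernel is $D$, because $F\cap(1+\mathfrak{rs})\subseteq N'$. This inclusion
is due to Enright \cite{En} (see also \cite{BD}) and follows from the same two
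facts. Indeed, if $w-1\in\mathfrak{rs}$, then $w\in N$, so
$w-1=\sum c_j(s_j-1)$ with $c_j\in\ZZ[S]$. By uniqueness of the coefficients,
$c_j\in\mathfrak r\cap\ZZ[S]=\ker(\ZZ[S]\to\ZZ[S/N])$. The second fact, with
$(S,N)$ in place of $(F,R)$, now gives $w\in N'$.

Let $\SP=\bigoplus_n\SP^n$ be the symmetric algebra functor. By definition
\cite{DP}, $L_1\SP^2(A)=H_1(\SP^2(X))$, where $X$ is any simplicial abelian
group whose chain complex is a free resolution of $A$.

\begin{theorem}[Mikhailov--Passi]\label{main}
For all normal subgroups $R,S$ of a free group $F$, we have $K\subseteq D$ and
\[
D/K\;\cong\;L_1\SP^2\left(\frac{R\cap S}{(R'\cap S)(R\cap S')}\right),
\]
naturally in the triple $(F,R,S)$.
\end{theorem}

\begin{proof}
As in \cite{MP}, put $Q=N/(R'\cap S')$, and let $U$ and $V$ be the images of
$R'\cap S$ and $R\cap S'$ in $Q$. The groups $Q/U$, $Q/V$ and $Q$ embed in
$R/R'$, $S/S'$ and $R/R'\oplus S/S'$ respectively, so they are free abelian. We
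write them additively. Then $U\cap V=0$, and the argument of $L_1\SP^2$ in the
theorem is $A=Q/(U+V)$.

Let $\mu\colon Q\otimes Q\to\SP^2(Q)$ be multiplication,
$\mu(x\otimes y)=x\cdot y$. Its kernel is the exterior square $\Lambda^2Q$,
spanned by the tensors $x\wedge y=x\otimes y-y\otimes x$. We write $U\cdot V$
for $\mu(U\otimes V)$, and similarly for other subgroups.

\medskip
\emph{Step 1: from commutators to tensors.}
Take \eqref{phi} with $F,R,S$ all replaced by $N$, and project to $Q\otimes Q$.
This gives an epimorphism
\[
\theta\colon N'\to\Lambda^2Q,\qquad \theta[x,y]=x\wedge y.
\]
Its kernel is $[R'\cap S',N]$. Indeed, $\theta$ kills this subgroup, and since
$N'\subseteq R'\cap S'$, the commutator is an alternating bilinear map
$Q\times Q\to N'/[R'\cap S',N]$, which induces an inverse.

The map $\varphi$ is $\theta$ followed by
$Q\otimes Q\to Q/U\otimes Q/V\to R/R'\otimes S/S'$. The last arrow is injective
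because all the factors are torsion-free. Therefore
\begin{equation}\label{DK}
D=\theta^{-1}(U\otimes Q+Q\otimes V),\qquad
K=\theta^{-1}(\Lambda^2U+\Lambda^2V).
\end{equation}
In particular, $K\subseteq D$.

\medskip
\emph{Step 2: from tensors to polynomials.}
We have
\begin{gather}
(U\otimes Q)\cap(Q\otimes V)=U\otimes V,\label{int1}\\
(U\otimes Q)\cap\Lambda^2Q=\Lambda^2U,\qquad
(Q\otimes V)\cap\Lambda^2Q=\Lambda^2V.\label{int2}
\end{gather}
To see this, choose a projection $p$ of $Q$ onto $U$, which exists because
$Q/U$ is free. A tensor in $U\otimes Q$ is fixed by $p\otimes1$, which gives
\eqref{int1}. If it is also antisymmetric, it is fixed by $1\otimes p$ and hence
by $p\otimes p$. This gives \eqref{int2} for $U$, and $V$ is treated in the same
way.

For $w\in D$, write $\theta(w)=a-b$ with $a\in U\otimes Q$ and
$b\in Q\otimes V$. Then $\mu(a)=\mu(b)$, and by \eqref{int1} the tensor $a$ is
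unique modulo $U\otimes V$. So we obtain a homomorphism
\[
\delta\colon D\to\frac{(U\cdot Q)\cap(Q\cdot V)}{U\cdot V},\qquad
\delta(w)=\mu(a)+U\cdot V.
\]
It is onto: an element of the numerator has the form $\mu(a)=\mu(b)$ with
$a\in U\otimes Q$ and $b\in Q\otimes V$, and then $a-b\in\ker\mu=\theta(N')$.
Moreover, we may subtract any element of $U\otimes V$ from both $a$ and $b$, so
$\delta(w)=0$ exactly when $a$ and $b$ can be chosen in $\ker\mu$. By
\eqref{int2} and \eqref{DK}, this says that $\ker\delta=K$.

\medskip
\emph{Step 3: the target of $\delta$ is $L_1\SP^2(A)$.}
Let $I$ and $J$ be the ideals generated by $U$ and $V$ in the polynomial ring
$P=\SP(Q)$. The target of $\delta$ is the degree two part of $(I\cap J)/IJ$.
Consider the simplicial abelian group
\[
X_n=Q/U\oplus Q^{\oplus n}\oplus Q/V,
\]
whose faces add two adjacent entries and whose degeneracies insert a zero
between two entries. Modulo degenerate elements, its chain complex is
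\[
0\to Q\to Q/U\oplus Q/V,\qquad q\mapsto(q,-q).
\]
This map has kernel $U\cap V=0$ and cokernel $A$, so $X$ is a free resolution of
$A$. Since $\SP$ turns direct sums into tensor products,
\[
\SP(X_n)=P/I\otimes P^{\otimes n}\otimes P/J,
\]
and the faces multiply adjacent factors. This complex is $P/I\otimes_P-$
applied to the bar resolution of $P/J$ \cite[\S8.6]{We}, which is $P$-free
because $P$ and $P/J$ are $\ZZ$-free. Hence, as graded groups,
\[
H_1(\SP(X))=\operatorname{Tor}_1^P(P/I,P/J)
\cong\ker(I/IJ\to P/J)=(I\cap J)/IJ.
\]
In degree two the left side is $L_1\SP^2(A)$. Finally, $\delta$, $X$ and the
last isomorphism involve no choices and are functorial in $(F,R,S)$, which gives
naturality.
\end{proof}

The map $\delta$ also yields the generators.

\begin{theorem}[Mikhailov--Passi]\label{gens}
The group $D$ is generated by $K$ and the elements $[x_1,y][x,y_2]^{-1}$, where
$x,y\in R\cap S$, $m\ge2$, and
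\[
x^m=x_1x_2,\quad y^m=y_1y_2,\qquad
x_1,y_1\in R'\cap S,\quad x_2,y_2\in R\cap S'.
\]
\end{theorem}

\begin{proof}
Let $w$ be such an element, and use the same letters for images in $Q$. Since
$(y_1+y_2)\otimes x=y\otimes(x_1+x_2)$, we have
\[
\theta(w)=x_1\wedge y-x\wedge y_2
=(x_1\otimes y-y_1\otimes x)-(x\otimes y_2-y\otimes x_2).
\]
So $w\in D$, and $\delta(w)$ is the class of $x\cdot y_2-y\cdot x_2$. Note that
\begin{equation}\label{order}
m(x\cdot y_2-y\cdot x_2)=x_1\cdot y_2-y_1\cdot x_2\in U\cdot V.
\end{equation}

It remains to express any $z\in(U\cdot Q)\cap(Q\cdot V)$ through these classes.
The two expressions for $z$ involve finitely many elements of $Q$. Replacing $Q$
by a summand that contains them, and $U,V$ by their intersections with it, we
may assume that $Q$ has finite rank. The elementary divisor theorem for
$V\hookrightarrow Q/U$ gives elements $e_1,\dots,e_n\in Q$ forming a basis
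modulo $U$, a basis $v_1,\dots,v_k$ of $V$, and positive integers
$m_1\mid\dots\mid m_k$ with $v_i\equiv m_ie_i\pmod U$.

Write $z\equiv\sum c_{ij}\,v_i\cdot e_j$ modulo $U\cdot V$. As $z\in U\cdot Q$,
the polynomial $\sum c_{ij}m_i\,e_i\cdot e_j$ vanishes in $\SP^2(Q/U)$. Thus
$c_{ij}=0$ if $j=i$ or $j>k$, and $c_{ij}m_i=-c_{ji}m_j$ if $i<j\le k$. Hence
\[
z\equiv\sum_{i<j\le k}c_{ji}
\Bigl(e_i\cdot v_j-e_j\cdot\frac{m_j}{m_i}v_i\Bigr)\pmod{U\cdot V}.
\]
Each bracket is $x\cdot y_2-y\cdot x_2$ for $x=e_i$, $y=e_j$, $m=m_j$,
$x_2=(m_j/m_i)v_i$ and $y_2=v_j$. Lift $x,y$ to $N$ and $x_2,y_2$ to $R\cap S'$.
Then $x_1=x^mx_2^{-1}$ and $y_1=y^my_2^{-1}$ lie in $R'\cap S$, as required. The
brackets with $m=1$ can be omitted, since \eqref{order} holds for them too.
\end{proof}

\noindent\textbf{Remark.}
The general principles behind Steps 2 and 3 are not new. Step 2 is a case of the
folklore fact that, for subgroups $B_1,B_2,B_3$ of an abelian group, the
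quotient $\bigl(B_1\cap(B_2+B_3)\bigr)/(B_1\cap B_2+B_1\cap B_3)$ is isomorphic
to $\bigl((B_1+B_2)\cap(B_1+B_3)\bigr)/(B_1+B_2\cap B_3)$. Thus the equality
$D=K$ is precisely the distributive law for $\Lambda^2Q$, $U\otimes Q$ and
$Q\otimes V$. Step 3 is a case of the fact, familiar from simplicial commutative
algebra (cf.\ \cite{Qu}), that the symmetric algebra takes homotopy pushouts to
derived tensor products.

\section{Example}

We close by exhibiting an element of any given order $m\ge2$ in $D/K$. For $m=2$
the subgroups are those of \cite[\S3]{MP}. Let $F$ be free on $a_1,a_2,b$, and
put
\[
R=\langle a_1,a_2\rangle F',\qquad S=\langle a_1^m,a_2^m,b\rangle F',
\]
\[
x=[a_1,b],\quad y=[a_2,b],\quad x_2=[a_1^m,b],\quad y_2=[a_2^m,b].
\]
Then $x,y\in N$ and $x_2,y_2\in R\cap S'$. Since $a_1,a_2,x,y$ commute modulo
$R'$, the elements $x_1=x^mx_2^{-1}$ and $y_1=y^my_2^{-1}$ lie in $R'=R'\cap S$.
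So $w=[x_1,y][x,y_2]^{-1}$ belongs to $D$, and $w^m\in K$ by \eqref{order}.

In $F/\langle[a_1,a_2]\rangle[F',F]$, the image of $R$ is free abelian on
$a_1,a_2,x,y$, and the image of $S'$ is generated by $x^m$ and $y^m$. The
exponents of $x$ and $y$ therefore define a homomorphism $f\colon Q\to\ZZ^2$
with $f(U)=0$ and $f(V)=m\ZZ^2$. The composite
\[
\Lambda^2(f)\circ\theta\colon N'\to\Lambda^2(\ZZ^2)=\ZZ
\]
maps $K$ into $m^2\ZZ$ and sends $w$ to $-m$. Hence $wK$ has order exactly $m$.

\begin{thebibliography}{99}

\bibitem{BD} G.~M. Bergman and W. Dicks, On universal derivations,
\emph{J. Algebra} \textbf{36} (1975), 193--211.

\bibitem{DP} A. Dold and D. Puppe, Homologie nicht-additiver Funktoren.
Anwendungen, \emph{Ann. Inst. Fourier} \textbf{11} (1961), 201--312.

\bibitem{En} D.~E. Enright, \emph{Triangular matrices over group rings},
Ph.D. thesis, New York University, 1968.

\bibitem{Gr} K.~W. Gruenberg, \emph{Cohomological Topics in Group Theory},
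Lecture Notes in Math. \textbf{143}, Springer, 1970.

\bibitem{CKG} C.~K. Gupta, Subgroups of free groups induced by certain products
of augmentation ideals, \emph{Comm. Algebra} \textbf{6} (1978), 1231--1238.

\bibitem{NG} N. Gupta, \emph{Free Group Rings}, Contemp. Math. \textbf{66},
Amer. Math. Soc., 1987.

\bibitem{HMP} M. Hartl, R. Mikhailov and I.~B.~S. Passi, Dimension quotients,
arXiv:0803.3290.

\bibitem{Kock} B. K\"ock, Computing the homology of Koszul complexes,
\emph{Trans. Amer. Math. Soc.} \textbf{353} (2001), 3115--3147.

\bibitem{MP} R. Mikhailov and I.~B.~S. Passi, The subgroup determined by a
certain ideal in a free group ring, \emph{J. Algebra} \textbf{449} (2016),
400--407; arXiv:1508.04400.

\bibitem{MP2} R. Mikhailov and I.~B.~S. Passi, Free group rings and derived
functors, arXiv:1605.08196.

\bibitem{MP3} R. Mikhailov and I.~B.~S. Passi, Narain Gupta's three normal
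subgroup problem and group homology, arXiv:1611.01313.

\bibitem{Qu} D. Quillen, On the (co-)homology of commutative rings,
\emph{Proc. Sympos. Pure Math.} \textbf{17}, Amer. Math. Soc., 1970, 65--87.

\bibitem{We} C.~A. Weibel, \emph{An Introduction to Homological Algebra},
Cambridge Univ. Press, 1994.

\end{thebibliography}

\end{document}
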